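\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\title{A closed-form counterexample to convergence\\ in the vanishing discount problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ziliotto proved that, for a continuous coercive Hamiltonian on the circle, the solutions of the discounted Hamilton--Jacobi equation need not converge as the discount factor vanishes. We give a half-page proof. The Hamiltonian and the discounted solutions are elementary formulas, which are checked by substitution and by the sign of one derivative. A variant gives a $C^\infty$ Hamiltonian.
\end{abstract}

\section{Introduction}

Let $\T=\R/\mathbb Z$. Let $H:\T\times\R\to\R$ be continuous and coercive, that is, $H(x,p)\to+\infty$ uniformly in $x$ as $|p|\to\infty$. For $\lambda\in(0,1]$, the discounted equation
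\begin{equation}\tag{$E_\lambda$}\label{E}
\lambda v(x)+H(x,v'(x))=0\qquad\text{on }\T
\end{equation}
has a unique viscosity solution $v_\lambda$, and $-\lambda v_\lambda$ converges uniformly, as $\lambda\to0$, to a constant $c(H)$ called the critical value \cite{LPV}. These standard facts are needed only to pose the question: does
\[
u_\lambda:=v_\lambda+c(H)/\lambda
\]
converge as $\lambda\to0$? Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved that it does when $H$ is convex in $p$. In general it does not.

\begin{theorem}[Ziliotto \cite{Z}]\label{main}
There is a continuous coercive Hamiltonian $H:\T\times\R\to\R$ such that $u_\lambda$ does not converge as $\lambda\to0$.
\end{theorem}

\paragraph{Previous proofs.}
Ziliotto's proof has two stages. The first produces a system
\begin{equation}\label{system}
\lambda a+g_1(a-b)=0,\qquad \lambda b+g_2(b-a)=0
\end{equation}
whose solutions $(a_\lambda,b_\lambda)\in\R^2$ are bounded but do not converge. This system is the Shapley equation of a stochastic game with infinitely many actions. Nonconvergence comes from a case analysis of the payoffs along two sequences of discount factors. The second stage interpolates between $a_\lambda$ and $b_\lambda$ to obtain an equation on the circle, with the Hamiltonian modified for large $|p|$ to make it coercive.

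Ishii re-examined the first stage in \cite{I1} and gave a version without games in \cite{I2}. He builds $g_1,g_2$ from infinitely many rescaled piecewise linear pieces and solves \eqref{system} along two sequences. He also remarks that the function $t(2+\sin\log|t|)$ can replace the piecewise linear construction. For the passage to a scalar equation he refers to \cite{Z}. Ishii's system followed by Ziliotto's interpolation is the simplest earlier proof of Theorem~\ref{main} that I know.

\paragraph{What is new.}
We prove Theorem~\ref{main} in one stage, with no game, no auxiliary system, no equation to solve and no asymptotic computation. We write down functions whose slope differs from that of a fixed smooth function by exactly $\pm\lambda$. The Hamiltonian can then read $\lambda$ off the momentum, and \eqref{E} becomes the definition of $H$. This gives $u_\lambda$ in closed form for every $\lambda\in(0,1]$.

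Section~\ref{proof} is the complete proof. Section~\ref{smooth}, which is not needed for Theorem~\ref{main}, shows that $H$ can be taken $C^\infty$. I am not aware of an earlier smooth example.

\paragraph{Borrowed ideas.}
A tent function whose two corners are handled by monotonicity in the momentum appears in \cite{Z}. The oscillation $\sin\log$ appears in \cite{I2}, and earlier in Vigeral's example for stochastic games \cite{V}. Vigeral also chooses the discounted values first and derives the data from them.

\paragraph{Viscosity solutions.}
We use the usual definition. A continuous function $v$ solves \eqref{E} if, at every $x$, the quantity $\lambda v(x)+H(x,p)$ is $\le0$ for all $p$ in the superdifferential of $v$ and $\ge0$ for all $p$ in the subdifferential. For a piecewise $C^1$ function with left and right derivatives $v'_-$ and $v'_+$, this says:
\begin{itemize}
\item where $v'_-=v'_+$, the equation holds classically;
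\item where $v'_-<v'_+$, we have $\lambda v(x)+H(x,p)\ge0$ for all $p\in[v'_-,v'_+]$;
\item where $v'_->v'_+$, we have $\lambda v(x)+H(x,p)\le0$ for all $p\in[v'_+,v'_-]$.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{proof}

View $\T$ as $[-\frac12,\frac12]$ with its endpoints identified, and let $f(x)=4\cos2\pi x$. For $r>0$ put
\[
\boxed{\,w_r(x)=f(x)+\sin\log r-r\,(1-|x|).\,}
\]
Let $F(x,r)=r\,w_r(x)$ for $r>0$, let $F(x,0)=0$, and define
\[
\boxed{\,H(x,p)=-F\bigl(x,\,|p-f'(x)|\bigr).\,}
\]
The function $F$ is continuous on $\T\times[0,\infty)$, because $|w_r|\le6$ for $r\le1$. Also $-F(x,r)\ge\frac12r^2-5r$. Hence $H$ is continuous and coercive.

We claim that $w_\lambda$ solves \eqref{E} for every $\lambda\in(0,1]$. By definition,
\begin{equation}\label{key}
\lambda w_\lambda(x)+H(x,p)=F(x,\lambda)-F\bigl(x,|p-f'(x)|\bigr).
\end{equation}

\emph{Away from the corners.} If $0<|x|<\frac12$, then $w_\lambda'(x)=f'(x)\pm\lambda$, so \eqref{key} vanishes at $p=w'_\lambda(x)$.

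\emph{At the corners $x=0$ and $x=\frac12$.} Here $f'(x)=0$, so \eqref{key} equals $F(x,\lambda)-F(x,|p|)$. For $0<r\le1$,
\[
\partial_rF(x,r)=f(x)+\bigl[\sin\log r+\cos\log r-2r(1-|x|)\bigr],
\]
and the bracket has absolute value at most $4$.
\begin{itemize}
\item At $x=0$, the slope of $w_\lambda$ jumps up from $-\lambda$ to $\lambda$. Since $f(0)=4$, the function $F(0,\cdot)$ is nondecreasing on $[0,1]$. So \eqref{key} is $\ge0$ for $|p|\le\lambda$, as required.
\item At $x=\frac12$, the slope jumps down from $\lambda$ to $-\lambda$. Since $f(\frac12)=-4$, the function $F(\frac12,\cdot)$ is nonincreasing on $[0,1]$. So \eqref{key} is $\le0$ for $|p|\le\lambda$, as required.
\end{itemize}

This proves the claim, so $v_\lambda=w_\lambda$. Since $|w_\lambda|\le6$, we have $c(H)=0$. Therefore
\[
u_\lambda(x)=4\cos2\pi x+\sin\log\lambda-\lambda(1-|x|),
\]
which has no limit as $\lambda\to0$, at any point $x\in\T$. \qed

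\section{Complement: a smooth Hamiltonian}\label{smooth}

To make the Hamiltonian smooth, we let a tent of slope $s$ encode the discount factor $e^{-1/s}$ instead of $s$.

\begin{theorem}\label{thm:smooth}
There is a coercive $H\in C^\infty(\T\times\R)$ such that, for every $x\in\T$, $u_\lambda(x)$ has no limit as $\lambda\to0$.
\end{theorem}

\begin{proof}
Keep $f$ as above. Since $[0,\frac12]$ is a proper closed arc of $\T$, we can choose $\beta\in C^\infty(\T)$ with $\beta\ge\frac14$ everywhere and $\beta(x)=1-x$ on $[0,\frac12]$. Put
\[
G(x,s)=
\begin{cases}
e^{-1/s}\bigl(f(x)+\sin(1/s)-s\beta(x)\bigr),&s>0,\\
0,&s\le0,
\end{cases}
\]
and define
\[
H(x,p)=-G(x,q)-G(-x,-q),\qquad\text{where } q=p-f'(x).
\]
As $s\downarrow0$, each partial derivative of $G$ is $O(s^{-N}e^{-1/s})$ for some $N$, uniformly in $x$. Hence $G$ and $H$ are $C^\infty$. For $q\neq0$ we have $H\ge e^{-1/|q|}(\frac14|q|-5)$, so $H$ is coercive.

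Write $\lambda\in(0,1/e]$ as $\lambda=e^{-1/s}$ with $s\in(0,1]$, and set
\[
z_s(x)=f(x)+\sin(1/s)-s(1-|x|),\qquad |x|\le\tfrac12 .
\]
Since $f$ is even, $\lambda z_s(x)=G(|x|,s)$. If $0<|x|<\frac12$ and $p=z_s'(x)$, then $q=s\operatorname{sgn}x$. Thus $H(x,p)=-G(|x|,s)$, and \eqref{E} holds at $x$.

If $x\in\{0,\frac12\}$, then $-x=x$ in $\T$ and $f'(x)=0$, so
\[
\lambda z_s(x)+H(x,p)=G(x,s)-G(x,|p|).
\]
For $0<r\le1$,
\[
r^2e^{1/r}\,\partial_rG(x,r)=f(x)+\bigl[\sin(1/r)-\cos(1/r)-(r+r^2)\beta(x)\bigr].
\]
At both corners the bracket has absolute value at most $4$. So $G(0,\cdot)$ is nondecreasing and $G(\frac12,\cdot)$ is nonincreasing on $[0,1]$. Consequently, for $|p|\le s$, the quantity $\lambda z_s(x)+H(x,p)$ is $\ge0$ at $x=0$ and $\le0$ at $x=\frac12$. These are the two corner conditions.

Hence $v_\lambda=z_s$. Since $|z_s|\le6$, we get $c(H)=0$ and
\[
u_\lambda(x)=f(x)-\sin\log\lambda+\frac{1-|x|}{\log\lambda},\qquad 0<\lambda\le 1/e,
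\]
which has no limit as $\lambda\to0$.
\end{proof}

\begin{remark}
Both theorems extend to $\T^n$ by taking the Hamiltonian $H(x_1,p_1)+p_2^2+\dots+p_n^2$. Its discounted solution is $v_\lambda(x_1)$. Indeed, every sub- or supergradient of this function has the form $(p_1,0,\dots,0)$, where $p_1$ is respectively a sub- or supergradient of $v_\lambda$.
\end{remark}

\end{document}
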